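# Optimal stability constants for isometries of cones of quantum states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Looi proved that a surjective ε-isometry of the positive trace-class cone is within $9\varepsilon/2$ of a Wigner symmetry in trace norm, and within $2\sqrt2\,\varepsilon$ for the Bures metric. We show that the optimal dimension-free trace-norm constant is $2$, and that in infinite dimensions the optimal constant is $3/2$. We prove stability for the normal positive cones of arbitrary von Neumann algebras, where the optimal universal constants are $2$ for the norm and $2\sqrt2$ for the Bures metric. For the infinite-dimensional trace-class cone we also lower the Bures constant strictly.

## 1. Results

Let $M_*^+$ be the cone of normal positive functionals on a von Neumann algebra $M$. We give it either the norm metric or the Bures metric $d_B$. For $M=B(H)$ it is the positive trace-class cone, and the norm is the trace norm.

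A *symmetry* $M_*^+\to N_*^+$ is a map $x\mapsto x\circ\theta$, where $\theta:N\to M$ is a Jordan $*$-isomorphism. Symmetries are isometries for both metrics (see [LNW]). For $M=N=B(H)$ they are the Wigner symmetries $A\mapsto UAU^*$, with $U$ unitary or antiunitary.

A map $T$ is an *ε-isometry* if $|d(Tx,Ty)-d(x,y)|\le\varepsilon$ for all $x,y$. It is *δ-surjective* if every point of the target is within $\delta<\infty$ of its range.

### Previous results

Molnár and Timmermann [MT] classified the exact bijective isometries for $B(H)$. Exact isometries of general normal state spaces are studied in [LNW, Mo].

For surjective ε-isometries of whole Banach spaces that fix zero, the optimal bound is $2\varepsilon$ [OS]. Dong, Leung, Li and Zhang [DLLZ] proved the optimal bound $2\varepsilon$ for δ-surjective maps of commutative $L^1$ cones that fix zero. For the trace class they obtained an operator-norm bound and a dimension-dependent trace-norm bound.

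The best bounds I know for $B(H)$ are those of Looi [L], shown below. I know of no earlier stability theorem for general $M_*^+$.

| Setting | Looi [L] | This paper |
|---|---|---|
| Trace norm, surjective, $\dim H=\infty$ | $9/2$ ($3$ if $T0=0$) | $3/2$, optimal |
| Trace norm, surjective, all $H$ | $9/2$ ($3$ if $T0=0$) | $2$, optimal |
| Trace norm, δ-surjective, $T0=0$ | $3$ | $2$, optimal |
| Bures, surjective, $\dim H=\infty$ | $\sqrt8$ | $\sqrt{7.99}$ |
| Norm, all von Neumann algebras | not treated | $2$, optimal |
| Bures, all von Neumann algebras | not treated | $2\sqrt2$, optimal |

### New results

**Theorem A.** Let $T:M_*^+\to N_*^+$ be an ε-isometry for the norm.

1. Suppose $T$ is surjective, or δ-surjective with $T0=0$. Then there is a symmetry $\Phi$ with $\|Tx-\Phi x\|\le2\varepsilon$ for all $x$.
2. If $T$ is surjective and $M=N=B(H)$ with $\dim H=\infty$, then $\|Tx-\Phi x\|\le\frac32\varepsilon$ for all $x$.

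**Theorem B.** Let $T:M_*^+\to N_*^+$ be an ε-isometry for $d_B$.

1. Suppose $T$ is δ-surjective and $0$ is in its range. Then there is a symmetry $\Phi$ with $d_B(Tx,\Phi x)\le2\sqrt2\,\varepsilon$ for all $x$.
2. If $T$ is surjective and $M=N=B(H)$ with $\dim H=\infty$, then $d_B(Tx,\Phi x)\le\sqrt{7.99}\,\varepsilon$ for all $x$.

**Theorem C.** The following constants cannot be lowered, even for maps fixing zero:

1. the constant $3/2$ in A(2), for any infinite-dimensional $H$;
2. the constant $2$ in A(1), for surjective maps when $M=N=B(\mathbb C^2)$, and for δ-surjective maps whenever $M=N$ has dimension at least two;
3. the constant $2\sqrt2$ in B(1), for surjective maps when $M=N=\ell^\infty$.

The gain in B(2) is small. Its point is that $2\sqrt2$ is not optimal there. I do not determine the best Bures constant for $B(H)$, or the best trace-norm constant for surjective maps in a fixed finite dimension greater than two.

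The rescaling method is due to Hyers and Ulam [HU]. Comparison with distant points on rays follows [L], and B(1) extends Looi's argument. Lemma 2 adapts to cones the reflection method of Vogt [Vo], Gevirtz [G] and Väisälä [Vä]. It replaces the theorem of [DLLZ] on which the trace-norm results of [L] depend.

## 2. The asymptotic symmetry

Write $z=z_+-z_-$ for the Jordan decomposition of a hermitian normal functional. For $x\ge0$, let $s(x)$ be its support, and put $r(x)=\|x\|^{1/2}$ and $x^a=x(a^*\,\cdot\,a)$.

The fidelity $F(x,y)$ is the supremum of $|\langle\xi,\zeta\rangle|$ over vectors representing $x,y$ in a common representation, and
$$d_B(x,y)^2=\|x\|+\|y\|-2F(x,y).$$
We use three standard facts, all stated in [AU, §1].

* **(F1)** (Bures, Araki) $d_B$ is a metric, and $d_B(x,y)^2\le\|x-y\|\le(r(x)+r(y))\,d_B(x,y)$. In particular it is complete.
* **(F2)** (Uhlmann) If $a^*b\ge0$, then $F(x^a,x^b)=x(a^*b)$.
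* **(F3)** (Sakai) If $y\le Cx$ for some $C$, then $y=x^h$ for some $h\in M_+$.

A *correspondence* between two cones is a relation $\sim$ in which every point of either cone has a partner. Its *distortion* is
$$\sup\{|d(x,y)-d(x',y')|:\ x\sim x',\ y\sim y'\}.$$
The graph of a surjective ε-isometry is a correspondence of distortion at most ε. The graph of a δ-surjective one lies in the correspondence $\{(x,y):d(Tx,y)\le\delta+1\}$, which has finite distortion.

**Proposition 1.** For either metric, let $\sim$ be a correspondence of finite distortion between $M_*^+$ and $N_*^+$. There is a symmetry $\Phi$ such that, for any selections $x\sim f(x)$ and $h(y)\sim y$,
$$4^{-n}f(4^nx)\to\Phi x,\qquad 4^{-n}h(4^ny)\to\Phi^{-1}y.$$

Adding the pair $(0,0)$ keeps the distortion finite. After a dilation of both cones, we may therefore assume in the proof that $0\sim0$ and that the distortion is at most $1$.

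**Lemma 2.** Under these assumptions, for the norm metric, there is an absolute constant $C$ such that
$$\Big\|f\Big(\frac{a+b}2\Big)-\frac{f(a)+f(b)}2\Big\|\le C(1+\|b-a\|)^{3/4}\qquad(0\le a\le b).$$

*Proof.* Put $m=(a+b)/2$ and $L=\|b-a\|$. The function $\nu(z)=\|z_-\|=(\|z\|-z(1))/2$ is subadditive. On $M_*^+$ define
$$e(x)=\|b-x\|+\|x-a\|-\|b\|+\|a\|=2\nu(b-x)+2\nu(x-a),$$
$$\rho x=a+(b-x)_+ .$$
Then $\rho x\ge a$ and $b-\rho x=(x-a)-(b-x)_-$. Hence
$$e(\rho x)\le e(x),\qquad \|\rho x-(2m-x)\|\le e(x)/2, \tag{1}$$
and consequently
$$\big|\|\rho x-y\|-\|x-\rho y\|\big|\le(e(x)+e(y))/2. \tag{2}$$

Define $e',\rho',m'$ in the same way from $f(a),f(b)$. They also satisfy (1) and (2), which did not use $a\le b$. Since $0\sim0$, we have $|e(x)-e'(x')|\le4$ whenever $x\sim x'$.

For $k\ge1$, call $g:M_*^+\to M_*^+$ a *$k$-reflection* if, for all $x,y$,
$$e(gx)\le e(x)+k,\qquad \big|\|gx-y\|-\|x-gy\|\big|\le k(e(x)+e(y)+k).$$
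Write $S=e(x)+e(y)$. The map $g_0=h\rho'f$ is a $9$-reflection. Indeed, it increases $e$ by at most $8$, and consecutive terms of
$$\|g_0x-y\|,\quad\|\rho'fx-fy\|,\quad\|fx-\rho'fy\|,\quad\|x-g_0y\|$$
differ by at most $1$, $(S+8)/2$ and $1$.

If $g$ is a $k$-reflection, then $g\rho g$ is a $3k$-reflection. It increases $e$ by at most $2k$, and moving its three factors across the norm one at a time costs at most $(2k+\frac12)(S+2k)$. Thus $g_{j+1}=g_j\rho g_j$ defines $k_j$-reflections with $k_j=3^{j+2}$.

Let $\lambda_j=\|g_jm-m\|$. Since $a\le m\le b$, we have $e(m)=0$, so $e(\rho g_jm)\le e(g_jm)\le k_j$. By (1),
$$\lambda_{j+1}\ge\|\rho g_jm-g_jm\|-2k_j^2\ge2\lambda_j-3k_j^2.$$
Also $\|x-m\|\le(e(x)+L)/2$ for all $x$, so $\lambda_n\le(k_n+L)/2$. Together these give $\lambda_0\le C_12^{-n}(L+9^n)$ for all $n\ge0$. Choosing $9^n\le1+L<9^{n+1}$ yields $\lambda_0\le C_2(1+L)^{3/4}$.

Finally, $e'(fm)\le4$, so
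$$\lambda_0\ge\|\rho'fm-fm\|-1\ge2\|fm-m'\|-3.\qquad\square$$

*Proof of Proposition 1.* Suppose first that the two limits exist, and call them $\Phi x$ and $\Psi y$. The rescaled distortions tend to zero. So the limits do not depend on the selections, $\Phi$ is an isometry fixing $0$, and $d(\Phi x,y)=d(x,\Psi y)$. In particular $\Psi=\Phi^{-1}$.

If $\Phi$ is also additive, it extends to a linear order isomorphism of the preduals preserving evaluation at $1$. Its adjoint is a unital order isomorphism, hence a Jordan $*$-isomorphism by Kadison's theorem [K]. Since $f$ and $h$ play symmetric roles, it remains to prove that $\Phi$ exists and is additive.

*The norm.* Lemma 2 with $a=0$ and $b=2^{n+1}x$ shows that $2^{-n}f(2^nx)$ has increments $O(2^{-n/4})$. So $\Phi$ exists and $\Phi(2x)=2\Phi x$. By Lemma 2 again, $\Phi$ preserves midpoints of pairs $a\le b$. Hence $(\Phi(x+ky))_{k\ge0}$ is an arithmetic progression, and
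$$\Phi(x+y)-\Phi x=2^{-n}\big(\Phi(x+2^ny)-\Phi x\big)=\Phi(2^{-n}x+y)-2^{-n}\Phi x\to\Phi y.$$

*The Bures metric.* Put $x_t=f(t^2x)$. Both $r(x_t)$ and $d_B(x_t,x_{2t})$ are within $1$ of $t\,r(x)$. Hence $F(x_t,x_{2t})=2t^2\|x\|+O(t)$, and
$$d_B\big(t^{-2}x_t,(2t)^{-2}x_{2t}\big)^2=O(1/t).$$
Taking $t=2^n$ shows that $\Phi$ exists. As an isometry fixing $0$, it preserves norms and fidelity.

For a projection $p$,
$$x(p)=\max\{F(\omega,x)^2:\ \|\omega\|\le1,\ \omega(1-p)=0\}. \tag{3}$$
Indeed, $p$ fixes every vector representing such an $\omega$, so $F(\omega,x)^2\le x(p)$. If $x(p)>0$, then $\omega=x^p/x(p)$ gives equality by (F2).

Next, $F(\omega,y)=0$ if and only if $\omega(s(y))=0$. The "if" direction follows from (3). Conversely, $F(\omega,y)=0$ and (F1) give $\|\omega-y\|=\|\omega\|+\|y\|$, so the supports are orthogonal.

Thus (3) expresses $x(1-s(y))$ through norms and fidelity alone. It follows that $(\Phi x)(s(\Phi y))=x(s(y))$ for all $x,y$ (compare [LNW, Theorem 3.2]). So $z=\Phi(x_1+x_2)-\Phi x_1-\Phi x_2$ vanishes on every support projection, including $s(z_+)$ and $s(z_-)$. Hence $z=0$. $\square$

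In Sections 3–5 we compose $T$ with $\Phi^{-1}$. **Thus $M=N$ and $\Phi$ is the identity.** There we write $x\sim x'$ for $x'=Tx$. When $T$ is surjective, the two sides of this relation play symmetric roles.

## 3. Proof of Theorem A(1)

**Lemma 3.** Let $a,y,z_n\in M_*^+$ and $t_n\to\infty$, and suppose $\|(a-z_n/t_n)_+\|\to0$. Then
$$\limsup_n\big(\|z_n-y\|-\|z_n\|\big)\le y(1-2s(a)).$$

*Proof.* Let $q_n=s((y-z_n)_+)$. Then $z_n(q_n)\le y(q_n)$, and
$$\|z_n-y\|-\|z_n\|=2(y-z_n)(q_n)-\|y\|\le2y(q_n)-\|y\|.$$
Moreover $a(q_n)\le\|y\|/t_n+\|(a-z_n/t_n)_+\|\to0$. Every weak\* cluster point $q$ of $(q_n)$ therefore has $0\le q\le1$ and $a(q)=0$, so $q\le1-s(a)$. Hence $\limsup y(q_n)\le y(1-s(a))$. $\square$

Fix $x\sim x'$. Put $a=(x'-x)_+$ and $p=s(a)$, and let $z_n=4^na\sim z_n'$. Testing against $2p-1$ gives
$$\|z_n-x\|\ge\|z_n\|+x(1-2p).$$
Since $4^{-n}z_n'\to a$, Lemma 3 gives
$$\|z_n'-x'\|\le\|z_n'\|+x'(1-2p)+o(1).$$
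The left sides differ by at most ε, and $(x'-x)(2p-1)=\|x'-x\|$. Therefore
$$\|x'-x\|\le\varepsilon+c_+,\qquad c_+:=\sup_{z\sim z'}(\|z'\|-\|z\|). \tag{4}$$
If $T0=0$, then $c_+\le\varepsilon$. This settles the δ-surjective case.

Now let $T$ be surjective. Exchanging the two sides gives
$$\|x'-x\|\le\varepsilon+c_-,\qquad c_-:=\sup_{z\sim z'}(\|z\|-\|z'\|). \tag{5}$$
It suffices to show that $c_++c_-\le2\varepsilon$.

Take two pairs $u\sim u'$ and $v\sim v'$. This time put $a=u+u'+v+v'$, and let $z_n=4^na\sim z_n'$. For $0\le y\le a$, Lemma 3 and the triangle inequality show that $\|z_n-y\|-\|z_n\|$ and $\|z_n'-y\|-\|z_n'\|$ both tend to $-\|y\|$. So $\|u'\|-\|u\|$ and $\|v'\|-\|v\|$ both lie within $\varepsilon+o(1)$ of $\|z_n'\|-\|z_n\|$. They therefore differ by at most $2\varepsilon$, as required. $\square$

## 4. Proof of Theorem A(2)

We may assume $\varepsilon=1$. By A(1), $\|Z'-Z\|_1\le2$ whenever $Z\sim Z'$.

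In Section 3, bounding $c_++c_-$ cost two distance comparisons. In infinite dimensions we can choose the distant points so that, on average, one comparison suffices.

**Lemma 4.** Let $W,h$ be hermitian matrices with $|W|\ge\tau>0$, and let $J=\operatorname{sgn}W$. Then
$$\|W+h\|_1\le\operatorname{Tr}J(W+h)+\frac{\|h\|_1^2}{2\tau}.$$

*Proof.* Choose a hermitian unitary $J'$ with $\operatorname{Tr}J'(W+h)=\|W+h\|_1$, and put $u=\|J-J'\|_2$. Then
$$\operatorname{Tr}(J'-J)(W+h)=-\tfrac12\operatorname{Tr}|W|(J-J')^2+\operatorname{Tr}(J'-J)h\le-\tfrac\tau2u^2+u\|h\|_1.$$
Maximize over $u$. $\square$

Fix $D\sim D'$, a number $\eta>0$ and an integer $n\ge1$. Put $\gamma=\|D'-D\|_1$. By approximating the spectral projections of $D'-D$ for $[0,\infty)$ and $(-\infty,0)$ from below, choose mutually orthogonal finite-rank projections $P,Q$ with
$$\operatorname{Tr}(2P-1)D'+\operatorname{Tr}(2Q-1)D\ge\gamma-\eta.$$

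**Step 1: distant points change their trace.** There is $t_0$ such that, for all $Z\sim Z'$,
$$Z\ge t_0P,\quad ZQ=0\quad\Longrightarrow\quad\operatorname{Tr}(Z'-Z)\ge\gamma-1-2\eta, \tag{6}$$
$$Z'\ge t_0Q,\quad Z'P=0\quad\Longrightarrow\quad\operatorname{Tr}(Z-Z')\ge\gamma-1-2\eta. \tag{7}$$

To see this, note that $Z\ge tP$ implies $\|(P-Z'/t)_+\|_1\le2/t$. Lemma 3 applies to every sequence of such pairs with $t\to\infty$. Hence, once $t$ is large enough, all such pairs satisfy
$$\|Z'-D'\|_1\le\operatorname{Tr}Z'-\operatorname{Tr}(2P-1)D'+\eta.$$
If $ZQ=0$, testing against $1-2Q$ gives
$$\|Z-D\|_1\ge\operatorname{Tr}Z+\operatorname{Tr}(2Q-1)D.$$
The two distances differ by at most $1$, which proves (6). The proof of (7) is symmetric.

**Step 2: auxiliary matrices.** If real vectors $u,v$ satisfy $\langle u,v\rangle>0$, then for each $\mu>0$ the matrix
$$\frac{vv^{\mathsf T}}{\langle u,v\rangle}+\mu\Big(1-\frac{uu^{\mathsf T}}{|u|^2}\Big) \tag{8}$$
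is positive definite and sends $u$ to $v$.

In $\mathbb R^{n+1}$, with standard basis $f_0,\dots,f_n$, take
$$\xi=(1,1,\dots,1),\qquad\zeta=(2n-1,-2,\dots,-2).$$
Then $\langle\xi,\zeta\rangle=-1$. After deleting any coordinate $j\ge1$, the inner product becomes $+1$. So by (8) there are symmetric matrices $C_1,\dots,C_n$ such that $C_j\xi=\zeta$, $C_jf_j=-2f_j$, and $C_j$ is positive definite on $f_j^\perp$. Thus
$$\operatorname{sgn}C_j=1-2R_j,\qquad R_j=f_jf_j^{\mathsf T},$$
and the projections $R_j$ are mutually orthogonal.

Let $B$ be the matrix (8) for $u=\xi$ and $v=-\zeta$. Each $A_j=B+C_j$ annihilates $\xi$. Take $\mu$ so large that every $A_j\ge0$. Fix $\sigma\in(0,1]$ with $B\ge\sigma$ and $|C_j|\ge\sigma$ for all $j$.

Since $H$ is infinite dimensional, there is a subspace $K\perp PH$ containing $QH$ and an identification $K=\mathbb C^{n+1}\otimes\mathbb C^{\operatorname{rank}Q}$ under which $QH=\xi\otimes\mathbb C^{\operatorname{rank}Q}$. (If $Q=0$, take $K=0$.) Let our matrices act on the first factor of $K$, and as zero on $K^\perp$. Then $A_jQ=0$ and $B\ge\sigma Q$.

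**Step 3: two families of pairs.** Choose $t$ with $t\sigma\ge\max(t_0,2/\eta)$. For $k\in\{0,\dots,n\}^n$ put $A(k)=\sum_jk_jA_j$. By surjectivity, choose
$$Y_k\sim Y_k':=t(B+A(k)),\qquad h_k:=Y_k'-Y_k.$$
There are finitely many $h_k$. So there is a finite-rank projection $\Pi\ge P$, orthogonal to $K$, such that $E=\Pi+1_K$ satisfies $\|h_k-Eh_kE\|_1\le\eta$ for all $k$. Now let
$$Z_k:=t(\Pi+A(k))\sim Z_k',\qquad g_k:=Z_k'-Z_k.$$
All $g_k$ and $h_k$ have trace norm at most $2$. By (6) and (7),
$$\operatorname{Tr}g_k\ge\gamma-1-2\eta,\qquad-\operatorname{Tr}h_k\ge\gamma-1-2\eta. \tag{9}$$

Let $k\in I:=\{0,\dots,n-1\}^n$, and let $k+\mathbf 1_j$ be $k$ with its $j$th entry increased by one. The operator
$$W_j:=Z_{k+\mathbf 1_j}-Y_k'=t(\Pi+C_j)$$
does not depend on $k$. On $EH$ it satisfies $|W_j|\ge t\sigma$, and its sign is the restriction of $J_j=1-2R_j$. The distortion bound and Lemma 4, applied to $Eh_kE$, give
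$$\operatorname{Tr}J_j(W_j+g_{k+\mathbf 1_j})\le\|Z'_{k+\mathbf 1_j}-Y_k'\|_1\le1+\|W_j+h_k\|_1\le1+3\eta+\operatorname{Tr}J_j(W_j+h_k).$$
Hence
$$\operatorname{Tr}J_j(g_{k+\mathbf 1_j}-h_k)\le1+3\eta. \tag{10}$$

**Step 4: averaging.** Let $\bar g,\bar h$ be the averages of $g_k,h_k$ over $k\in I$. The average of $g_{k+\mathbf 1_j}$ is within $4/n$ of $\bar g$ in trace norm. So (10) gives
$$\operatorname{Tr}J_j(\bar g-\bar h)\le1+3\eta+4/n.$$
The $R_j$ are orthogonal, so $\|1-\frac1n\sum_jJ_j\|_\infty\le2/n$. Also $\|\bar g-\bar h\|_1\le4$. Averaging over $j$ and using (9), we obtain
$$2(\gamma-1-2\eta)\le\operatorname{Tr}(\bar g-\bar h)\le1+3\eta+12/n.$$
Letting $\eta\to0$ and $n\to\infty$ gives $\gamma\le3/2$. $\square$

## 5. Proof of Theorem B

If $t_n\to\infty$ and $z_n/t_n^2$ converges to a state $\omega$, then
$$d_B(z_n,x)-r(z_n)=\frac{\|x\|-2F(z_n,x)}{d_B(z_n,x)+r(z_n)}\longrightarrow-F(\omega,x). \tag{11}$$
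In particular, $F(\omega,\cdot)$ is $1$-Lipschitz for $d_B$. Put
$$\phi_{x,x'}(\omega)=F(\omega,x')-F(\omega,x).$$

**Lemma 5.** For $x,x'\in M_*^+$ and $\eta>0$ there are $u,w$ with orthogonal supports, each a state or zero, such that $\alpha=\phi_{x,x'}(u)$ and $\beta=-\phi_{x,x'}(w)$ are nonnegative and
$$d_B(x,x')\le\sqrt{\alpha^2+\beta^2}+\eta.$$

*Proof.* Let $y=x+\kappa x'$ with $\kappa>0$. By (F3), $x'=y^h$ with $h\ge0$. Put $k_\pm=(h-1)_\pm$. By (F2),
$$d_B(y,x')^2=y((h-1)^2)=y(k_+^2)+y(k_-^2),$$
$$\phi_{y,x'}(y^{k_\pm})=y(k_\pm(h-1))=\pm y(k_\pm^2).$$
Let $u,w$ be $y^{k_+},y^{k_-}$, normalized when nonzero. This proves the claim for the pair $(y,x')$ with $\eta=0$.

Replacing $y$ by $x$ changes each of the distance, $\alpha$ and $\beta$ by at most $d_B(x,y)$, which tends to zero with $\kappa$. If $\alpha$ or $\beta$ becomes negative, replace the corresponding state by zero. $\square$

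### Proof of B(1)

Fix a state $\omega$, and let $z_n=4^n\omega\sim z_n'$. For each pair $x\sim x'$, (11) shows that $\phi_{x,x'}(\omega)$ is within $\varepsilon+o(1)$ of $r(z_n')-r(z_n)$. Hence
$$|\phi_{x,x'}(\omega)-\phi_{y,y'}(\omega)|\le2\varepsilon\qquad(x\sim x',\ y\sim y'). \tag{12}$$
We have $\phi_{0,T0}\ge0$, and $\phi_{x_0,0}\le0$ when $Tx_0=0$. So $|\phi_{x,x'}(\omega)|\le2\varepsilon$ for all $x\sim x'$. Lemma 5 gives $d_B(x,x')\le2\sqrt2\,\varepsilon$. $\square$

### Proof of B(2)

Assume $\varepsilon=1$. For Hilbert–Schmidt operators write $\langle X,Y\rangle=\operatorname{Re}\operatorname{Tr}X^*Y$. We use Uhlmann's formulas (see [AU] and [L, §3.1]):
$$F(XX^*,YY^*)=\|X^*Y\|_1,\qquad d_B(XX^*,Z)=\inf_{YY^*=Z}\|X-Y\|_2.$$

Suppose $D\sim D'$ and $d_B(D,D')^2>7.99$. Write $\phi=\phi_{D,D'}$. By Lemma 5 and approximation, there are finite-rank states $U,W$ with orthogonal supports such that $\alpha=\phi(U)$ and $\beta=-\phi(W)$ lie in $[0,2]$ and $\alpha^2+\beta^2>7.99$. Exchanging the two sides of $\sim$ if necessary, assume $\alpha\ge\beta$. We shall prove
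$$\beta\le\sqrt2+\tfrac12+\sqrt{4-\alpha^2}. \tag{13}$$
This is a contradiction. Indeed, $\beta>\sqrt{3.99}>1.99$, whereas $\alpha^2>3.995$ makes the right side less than $1.99$.

Fix $\eta>0$. Since $\dim H=\infty$, there is a partial isometry $V$ with $V^*V=s(W)$, with range orthogonal to the supports of $U$ and $W$, and with $\|D^{1/2}V\|_2,\|D'^{1/2}V\|_2\le\eta$. Take $0<c<s$ with $c^2+s^2=1$, and $a,b>0$ with $a^2+b^2=1$. Put
$$w=W^{1/2},\quad X_\pm=(\pm c+sV)w,\quad\omega_\pm=X_\pm X_\pm^*,\quad\omega=a^2U+b^2VWV^*.$$
Then $\omega_\pm$ and $\omega$ are states, and the choice of $V$ gives
$$|\phi(\omega_\pm)+c\beta|\le2\eta,\qquad|\phi(\omega)-a\alpha|\le2\eta.$$

For $t>0$ choose $Z_\pm\sim t^2\omega_\pm$. By B(1), we can write $Z_\pm=Y_\pm Y_\pm^*$ with $Y_\pm=tX_\pm+g_\pm$ and $\|g_\pm\|_2\le3$. We derive three estimates as $t\to\infty$.

First, compare these pairs with $D\sim D'$. Using (11) and $r(Z_\pm)=t+\langle g_\pm,X_\pm\rangle+o(1)$, we get
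$$\langle g_\pm,X_\pm\rangle\ge c\beta-1-2\eta-o(1). \tag{14}$$

Second, $F(\omega,t^2\omega_\pm)=tbs$, while
$$F(\omega,Z_\pm)\ge\operatorname{Re}\operatorname{Tr}V^*\omega^{1/2}Y_\pm=tbs+b\langle g_\pm,Vw\rangle.$$
So (12) gives
$$b\langle g_\pm,Vw\rangle\le2-a\alpha+2\eta. \tag{15}$$

Third,
$$Y_+^*Y_-=t^2(s^2-c^2)W+tG+g_+^*g_-,\qquad G=w(c+sV^*)g_-+g_+^*(-c+sV)w.$$
Choose a contraction $O$ with $\operatorname{Tr}OY_+^*Y_-=\|Y_+^*Y_-\|_1$. Dividing by $t^2$ shows that $\operatorname{Re}\operatorname{Tr}OW\to1$. Both $\|(O-1)w\|_2^2$ and $\|w(O-1)\|_2^2$ are at most $2-2\operatorname{Re}\operatorname{Tr}OW$, so $\operatorname{Tr}(O-1)G\to0$. As $\operatorname{Re}\operatorname{Tr}OW\le1$, it follows that $F(Z_+,Z_-)\le\langle Y_+,Y_-\rangle+o(t)$. Since $d_B(\omega_+,\omega_-)=2c$,
$$(2ct+1)^2\ge d_B(Z_+,Z_-)^2\ge\|2ctw+g_+-g_-\|_2^2-o(t).$$
Hence
$$\langle g_+-g_-,w\rangle\le1+o(1). \tag{16}$$

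Add the two inequalities (14), apply (15) and (16), and let $t\to\infty$. This gives
$$2(c\beta-1-2\eta)\le c+2s(2-a\alpha+2\eta)/b.$$
Let $\eta\to0$ and $c,s\to1/\sqrt2$. The infimum of $(2-a\alpha)/b$ over admissible $a,b$ is $\sqrt{4-\alpha^2}$. This proves (13). $\square$

## 6. Proof of Theorem C

All maps below are at bounded distance from the identity. By homogeneity, no other symmetry is at bounded distance from them. It therefore suffices to exhibit one point that is moved far. The next lemma lets us work with correspondences.

**Lemma 6.** Let $X$ be a nonzero convex cone in a normed space. Let $\sim$ be a correspondence on $X$ of distortion at most ε, with $0\sim0$ and $D\sim D'$, where $D\ne0$. For each $\eta>0$ there is a surjective $(\varepsilon+4\eta)$-isometry $T:X\to X$ with $T0=0$ and $TD=D'$. If $\sup_{x\sim x'}\|x-x'\|<\infty$, then $T$ is at bounded distance from the identity.

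*Proof.* Using a maximal η-separated set, partition $X$ into cells of diameter at most $2\eta$, each containing a ball of $X$. Each cell has the cardinality of $X$, because $z\mapsto x+\kappa z/(1+\|z\|)$ injects $X$ into the ball of radius $\kappa$ about $x$.

For each cell $V$, let $T$ map $V\setminus\{0,D\}$ onto the set of all partners of points of $V$. Put $T0=0$ and $TD=D'$. Then $T$ is onto, and every $x$ is within $2\eta$ of some $y$ with $y\sim Tx$. The assertions follow. $\square$

### The constant 3/2

Let $D=\frac34P_1$ and $D'=\frac34P_2$, where $P_1,P_2$ are orthogonal rank-one projections. Declare $D\sim D'$. Also declare $Z\sim Z'$ whenever
$$\|Z-Z'\|_1\le\tfrac12\quad\text{and}\quad\big|\|Z-D\|_1-\|Z'-D'\|_1\big|\le1.$$
This relation has distortion at most $1$ and contains $(0,0)$.

Given $Z$, let $\Delta=\|Z-D'\|_1-\|Z-D\|_1\in[-\frac32,\frac32]$. We find a partner $Z'$ as follows.

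* If $|\Delta|\le1$, take $Z'=Z$.
* If $\Delta>1$, move $Z$ a distance $\frac12$ along the segment towards $D'$.
* If $\Delta<-1$, take $Z'=Z+\frac12P$, where $P$ is a rank-one projection orthogonal to $(Z-D')_-$. Such a $P$ exists because this negative part has rank at most one. The distance to $D'$ increases by exactly $\frac12$.

Symmetrically, every $Z'$ has a partner. Since $\|D-D'\|_1=\frac32$, Lemma 6 proves C(1).

### The constant 2

In Pauli coordinates, the positive $2\times2$ matrices form the cone $\{(t,x)\in\mathbb R\times\mathbb R^3:t\ge|x|\}$, and the trace norm is $\max(|t|,|x|)$. For $s\ge0$ put $\pi(s,x)=(\max(s,|x|),x)$. Fix a unit vector $a$, and declare
$$\pi(s,x)\sim\pi(s,x+a)\quad\text{for all }s,x,\qquad0\sim0,\qquad(1,-a)\sim(1,a).$$
This is a correspondence.

With $t_i=\max(s_i,|x_i|)$, we have $|x_1|-t_2\le|x_1-x_2|$, and likewise with the indices exchanged. Therefore
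$$\|\pi(s_1,x_1)-\pi(s_2,x_2)\|=\max\{|x_1-x_2|,\ s_1-t_2,\ s_2-t_1\}.$$
This changes by at most $1$ when $a$ is added to both $x_i$.

A pair in the first family has displacement $(\tau,a)$ with $|\tau|\le1$. This is at distance $1$ from both $(0,0)$ and $(0,2a)$, the displacements of the two extra pairs. Those two pairs preserve their mutual distance. So the distortion is at most $1$, while $(1,-a)$ moves by $2$. Apply Lemma 6.

For the δ-surjective assertion, take normal states $u,w$ with orthogonal supports. Set $T0=0$, $Tw=u$, and $Tz=z+u$ otherwise. The displacement $u$ is at distance $1$ from both $0$ and $u-w$, and $\|Tw-T0\|=\|w\|$. So $T$ is a $2$-surjective $1$-isometry, and $\|Tw-w\|=2$. This proves C(2).

### The constant 2√2

Taking square roots identifies the Bures cone of $\ell^\infty$ with $\ell_2^+$. We construct a correspondence on the Euclidean cone $\mathbb R_+^{2n}$. Extending it by the identity on the remaining coordinates does not increase its distortion.

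Index the coordinates by $(i,\pm)$, $1\le i\le n$. Put
$$\lambda=n^{-1/2},\qquad R=100n,\qquad D_{i,\pm}=R^i.$$
For a *level* $l\in\{0,\dots,n\}$, let $k_i=1$ for $i\le l$ and $k_i=2$ for $i>l$. Declare $x\sim x'$ if, for some level $l$,
$$x_{i,+}=(x'_{i,+}-k_i\lambda)_+,\qquad x'_{i,-}=(x_{i,-}-k_i\lambda)_+\qquad(1\le i\le n)$$
and
$$R^l-3\le|x-D|\le R^{l+1}+3.$$
The lower bound is omitted for $l=0$, and the upper bound for $l=n$.

The equations force $|x-x'|\le2\sqrt2<3$. Given either $x$ or $x'$, choose $l$ so that its distance from $D$ lies in $[R^l,R^{l+1}]$, with the same omissions, and solve the equations for the other point. This shows that $\sim$ is a correspondence. At level $n$ we have $0\sim0$. At level $0$ we have $D\sim D'$, where $D'_{i,\pm}=R^i\pm2\lambda$, so $|D-D'|=2\sqrt2$.

To bound the distortion, take $x\sim x'$ of level $l$ and $y\sim y'$ of level $m\ge l$. For each coordinate $\alpha$ put
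$$v_\alpha=|y_\alpha-x_\alpha|,\qquad v'_\alpha=|y'_\alpha-x'_\alpha|,\qquad\Delta_\alpha=v'_\alpha-v_\alpha.$$
The two displacements in a coordinate have the same sign, so always $|\Delta_\alpha|\le2\lambda$. For $i\ge l+2$ we have $2<x_{i,\pm}<2R^i$, and so $x'_{i,\pm}=x_{i,\pm}\pm2\lambda$. The same holds for $y$ when $i\ge m+2$.

Every index $i\notin\{l+1,m,m+1\}$ falls into one of three cases.

* **$i\le l$.** The map $t\mapsto(t-\lambda)_+$ shortens distances by an amount in $[0,\lambda]$. So $\Delta_{i,+}\in[0,\lambda]$ and $\Delta_{i,-}\in[-\lambda,0]$.
* **$i\ge m+2$.** Both points are translated equally, so $\Delta_{i,\pm}=0$.
* **$l+2\le i\le m-1$.** If $y_{i,\pm}\ge x_{i,\pm}+\lambda$, then $y'_{i,\pm}=y_{i,\pm}\pm\lambda$, so $\Delta_{i,\pm}=\mp\lambda$. Otherwise call this coordinate *bad*.

At a bad coordinate, $v_\alpha+v'_\alpha\le5R^{m-1}$. If a bad coordinate exists, then $m\ge l+3$, so $|v'|\ge R^m-R^{l+1}-12\ge R^m/2$. Let $v''$ be $v'$ with its bad coordinates replaced by those of $v$. Comparing squared norms gives
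$$\big||v'|-|v''|\big|\le\frac{2n\cdot2\lambda\cdot5R^{m-1}}{R^m/2}\le\lambda.$$

For each $i\notin\{l+1,m,m+1\}$, the two corresponding entries of $v''-v$ have modulus at most $\lambda$. At most one is positive and at most one is negative. The at most six remaining entries have modulus at most $2\lambda$. Hence
$$|(v''-v)_\pm|^2\le n\lambda^2+24\lambda^2=1+24/n.$$
Since $v,v''\ge0$, we have $-|(v''-v)_-|\le|v''|-|v|\le|(v''-v)_+|$. The distortion is therefore at most
$$\sqrt{1+24/n}+n^{-1/2},$$
which tends to $1$ as $n\to\infty$. As $|D-D'|=2\sqrt2$, Lemma 6 proves C(3). $\square$

## References

[AU] P. M. Alberti and A. Uhlmann, On Bures distance and \*-algebraic transition probability between inner derived positive linear forms over W\*-algebras, *Acta Appl. Math.* 60 (2000); arXiv:math-ph/0202038.

[DLLZ] Y. Dong, D. H. Leung, L. Li and B. Zhang, Stability of isometries between the positive cones of $L^1$ and trace-class operators, *Israel J. Math.*, to appear. Cited as reported in [L].

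[G] J. Gevirtz, Stability of isometries on Banach spaces, *Proc. Amer. Math. Soc.* 89 (1983), 633–636.

[HU] D. H. Hyers and S. M. Ulam, On approximate isometries, *Bull. Amer. Math. Soc.* 51 (1945), 288–292.

[K] R. V. Kadison, A generalized Schwarz inequality and algebraic invariants for operator algebras, *Ann. of Math.* 56 (1952), 494–503.

[L] S. Looi, Stability of isometries of quantum states, arXiv:2609.37133 (2026).

[LNW] C.-W. Leung, C.-K. Ng and N.-C. Wong, Transition probabilities of normal states determine the Jordan structure of a quantum system, arXiv:1510.01487.

[Mo] M. Mori, Tingley's problem through the facial structure of operator algebras, arXiv:1712.09192.

[MT] L. Molnár and W. Timmermann, Isometries of quantum states, *J. Phys. A* 36 (2003), 267–273.

[OS] M. Omladič and P. Šemrl, On non linear perturbations of isometries, *Math. Ann.* 303 (1995), 617–628.

[Vä] J. Väisälä, A proof of the Mazur–Ulam theorem, *Amer. Math. Monthly* 110 (2003), 633–635.

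[Vo] A. Vogt, Maps which preserve equality of distance, *Studia Math.* 45 (1973), 43–48.
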